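\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Metric perturbations of the Landau Hamiltonian]{Elementary Proofs of the Local Spectral Asymptotics for Metric Perturbations of the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three theorems of Lungenstrass and Raikov on the eigenvalues created near a Landau level by a perturbation of the metric which is compactly supported, decays exponentially, or decays like a power. The proofs need neither pseudo-differential operators, nor a transfer to the lowest Landau level, nor the Laplace method. They also require less regularity of the metric.
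\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $b>0$, and set
$$
\Pi_1 := -i\frac{\partial}{\partial x_1}+\frac{b x_2}{2},\qquad
\Pi_2 := -i\frac{\partial}{\partial x_2}-\frac{b x_1}{2},\qquad
\Pi u := (\Pi_1u,\Pi_2u).
$$
The Landau Hamiltonian $H_0=\Pi_1^2+\Pi_2^2$ is the self-adjoint operator in $L^2(\R^2)$ with quadratic form $\|\Pi u\|^2$ and form domain
$$
\cD:=\{u\in L^2(\R^2)\,|\,\Pi u\in L^2(\R^2;\C^2)\}.
$$
Its spectrum is formed by the Landau levels $\Lambda_q:=b(2q+1)$, $q\in\Z_+:=\{0,1,2,\ldots\}$, each of infinite multiplicity.

Let $m=\{m_{jk}\}_{j,k=1,2}$ be a continuous function on $\R^2$ whose values are non-negative Hermitian matrices, and which tends to zero at infinity. We study the operators
$$
H_\pm:=\sum_{j,k=1,2}\Pi_j(\delta_{jk}\pm m_{jk})\Pi_k,
$$
defined by the closed forms $\langle (I\pm m)\Pi u,\Pi u\rangle$, $u\in\cD$. Whenever $H_-$ is considered, we require $\sup_x|m(x)|<1$, where $|\cdot|$ is the matrix norm. The difference $H_\pm^{-1}-H_0^{-1}$ is compact (see Lemma \ref{l:res}), so the spectrum of $H_\pm$ away from the Landau levels is discrete.

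Fix $q\in\Z_+$, and put $\Lambda_{-1}:=-\infty$. Denote by $\lambda^+_{0,q}\ge\lambda^+_{1,q}\ge\ldots$ the eigenvalues of $H_+$ in $(\Lambda_q,\Lambda_{q+1})$, and by $\lambda^-_{0,q}\le\lambda^-_{1,q}\le\ldots$ those of $H_-$ in $(\Lambda_{q-1},\Lambda_q)$, repeated according to multiplicity. In all the cases treated below, Proposition \ref{p:red} shows that these eigenvalues can be so ordered, and that they form infinite sequences converging to $\Lambda_q$. Lungenstrass and Raikov \cite{LR} determined the speed of this convergence for three types of decay of $m$. Our purpose is to prove their three theorems by simpler means.

Section \ref{s2} contains the statements and a comparison with earlier work. In Section \ref{s3} we enclose $\pm(\lambda_{k,q}^\pm-\Lambda_q)$ between the eigenvalues of two Berezin--Toeplitz operators. In Section \ref{s4} we compute such operators for constant and for radial symbols. The radial computation gives the results on rapid decay in Section \ref{s5}, and the constant one gives the result on power-like decay in Section \ref{s6}. A routine compactness statement is left to the Appendix.

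\section{Main Results}\label{s2}

Let $m_<(x)\le m_>(x)$ be the eigenvalues of $m(x)$. We begin with compactly supported perturbations.

\begin{theorem}\label{th1}
Let $m$ have compact support, and let $m_<\not\equiv0$. Then for each $q\in\Z_+$,
$$
\ln\big(\pm(\lambda^\pm_{k,q}-\Lambda_q)\big)=-k\ln k+O(k),\qquad k\to\infty.
$$
\end{theorem}

Next comes exponential decay. Given $\beta,\gamma>0$, set $\mu:=\gamma(2/b)^\beta$, and for $\epsilon\ge0$ put
$$
f(\epsilon):=\min_{s>0}\,(s-\ln s+\epsilon\mu s^\beta),\qquad
g(\epsilon):=\min_{s>0}\,(\mu s^\beta-\ln s+\epsilon s).
$$
The minima are attained at the unique positive roots of $s+\epsilon\beta\mu s^\beta=1$ and of $\beta\mu s^\beta+\epsilon s=1$ respectively. By the implicit function theorem, $f$ and $g$ extend analytically to a neighbourhood of $\epsilon=0$. Denote their Taylor coefficients at zero by $f_j$ and $g_j$. In particular,
$$
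f_0=1,\qquad f_1=\mu,\qquad g_0=\frac{1+\ln(\mu\beta)}{\beta}.
$$
For real $k>0$ define
\begin{equation}\label{phi}
\phi(k):=
\begin{cases}
-\sum_{1\le j<\frac1{1-\beta}} f_j\,k^{(\beta-1)j+1}, & \beta<1,\\[4pt]
-k\ln(1+\mu), & \beta=1,\\[4pt]
-\frac{\beta-1}{\beta}\,k\ln k+\frac{\beta-1-\ln(\mu\beta)}{\beta}\,k\\[2pt]
\qquad\qquad-\sum_{1\le j<\frac{\beta}{\beta-1}} g_j\,k^{(\frac1\beta-1)j+1}, & \beta>1.
\end{cases}
\end{equation}

\begin{theorem}\label{th2}
Suppose that for some $\beta,\gamma>0$ both eigenvalues of $m$ satisfy
\begin{equation}\label{exp}
\ln m_\gtrless(x)=-\gamma|x|^{2\beta}+O(\ln|x|),\qquad |x|\to\infty.
\end{equation}
Then for each $q\in\Z_+$,
$$
\ln\big(\pm(\lambda^\pm_{k,q}-\Lambda_q)\big)=\phi(k)+O(\ln k),\qquad k\to\infty.
$$
\end{theorem}

The last theorem concerns power-like decay. Write $\jb{x}:=(1+|x|^2)^{1/2}$, and for a Hermitian $2\times2$ matrix $M$ set
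$$
\cT_q[M]:=\tfrac12\Lambda_q\operatorname{Tr}M-b\operatorname{Im}M_{12}.
$$
For $\lambda>0$ let $\cN^\pm_q(\lambda)$ be the number of indices $k$ with $\pm(\lambda_{k,q}^\pm-\Lambda_q)>\lambda$, and let $\Phi_q(\lambda)$ be the area of the set $\{x\in\R^2\,|\,\cT_q[m(x)]>\lambda\}$.

\begin{theorem}\label{th3}
Fix $q\in\Z_+$ and $\rho>0$. Suppose that $m$ is of class $C^1$, and that
\begin{gather}
|m(x)|+\jb{x}\,|\nabla m(x)|\le C\jb{x}^{-\rho},\qquad x\in\R^2,\label{pow1}\\
\lim_{R\to\infty}R^\rho\,\cT_q[m(R\omega)]=\tau_q(\omega)>0,\qquad \omega\in{\mathbb S}^1.\label{pow2}
\end{gather}
Put $\cC_q:=\frac{b}{4\pi}\int_0^{2\pi}\tau_q(\cos\theta,\sin\theta)^{2/\rho}\,d\theta$. Then
\begin{equation}\label{count}
\lim_{\lambda\downarrow0}\lambda^{2/\rho}\cN_q^\pm(\lambda)
=\frac{b}{2\pi}\lim_{\lambda\downarrow0}\lambda^{2/\rho}\Phi_q(\lambda)=\cC_q,
\end{equation}
and
\begin{equation}\label{eig}
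\pm(\lambda^\pm_{k,q}-\Lambda_q)=\cC_q^{\rho/2}k^{-\rho/2}(1+o(1)),\qquad k\to\infty.
\end{equation}
\end{theorem}

{\em Remarks}: (i) These statements contain Theorems 2.1--2.3 of \cite{LR}, with the same coefficients and remainders. In \cite{LR} the matrix $m$ is smooth with bounded derivatives; for power-like decay, all its derivatives obey symbol estimates and $\tau_q$ is smooth.

(ii) A refinement of Theorem \ref{th1} in terms of logarithmic capacity, modelled on \cite{FP}, is announced in a remark in \cite{LR}. It is not part of the theorems, and we do not address it.

\medskip

We now place the proofs among the existing ones. For electric perturbations of $H_0$, power-like decay was treated by Raikov \cite{R}, and rapid decay by Raikov and Warzel \cite{RW}; compactly supported potentials were also studied in \cite{MR,FP}. Ivrii \cite[Theorem 11.3.17]{I} handled slowly decaying perturbations, metric ones included, by microlocal analysis. For rapidly decaying metrics we know of no proof other than that of \cite{LR}. The later article \cite{CRT} develops the same techniques for non-local potentials.

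The proof in \cite{LR} first produces an effective operator which still contains $H_\pm^{-1}$. Its main part is then moved to the lowest Landau level, by a unitary equivalence which applies Laguerre polynomials of the Laplacian to the symbol and so does not preserve its sign. Exponential decay is treated by the Laplace method, applied to certain integrals and to their derivatives in $k$. Power-like decay is treated by passing to anti-Wick and then to Weyl operators, and invoking the theorem of Dauge and Robert \cite{DR}. We replace these steps by three observations.
\begin{itemize}
\item The resolvent difference is enclosed between two explicit operators, with symbols $m$ and $m(I\pm m)^{-1}$. Thus there is no remainder operator to estimate.
\item A radial symbol can be handled on the level $q$ itself. Of the polynomials which occur there, we need only a trivial upper bound and the fact that they are monic. The eigenvalues are then given, up to powers of $k$, by the maximum of an elementary function.
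\item For power-like decay, the reproducing kernels of the level $q$ are approximate eigenfunctions. The counting function is an integral over these kernels, and its limit follows by bounded convergence.
\end{itemize}

Several ingredients are borrowed. The passage to resolvents is used in \cite{PR,LR}. Lemma \ref{l:abs} is \cite[Proposition 2.2]{PR}; we reprove it by the Birman--Schwinger method, as in \cite{RW,LR}. Lemma \ref{l:res} is an instance of the classical Dirichlet and Thomson principles, which also give the Voigt--Reuss bounds of homogenization theory (see \cite{JKO}). The diagonalization of radial symbols on an arbitrary level comes from \cite{RW}, where a maximum of the integrand is also used for an upper bound. The functions $f$ and $g$, and the substitutions which lead to them, come from \cite{LR}. Computing traces by means of coherent states is an idea of Berezin \cite{B}; see also \cite{S}. Apart from textbook analysis and the standard eigenbasis of $H_0$, everything we use is proved below.

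\section{Reduction to Berezin--Toeplitz Operators}\label{s3}

From now on $q$ and the sign $\pm$ are fixed. The letters $c,C$ stand for positive constants which may change from line to line. For a compact self-adjoint operator $T$, let $\nu_0(T)\ge\nu_1(T)\ge\ldots$ be its positive eigenvalues with multiplicities, followed by zeros if there are finitely many. By the mini-max principle, $\nu_k(T)$ is monotone and norm continuous in $T$, and it satisfies the Weyl inequality
\begin{equation}\label{weyl}
\nu_{k+l}(T_1+T_2)\le\nu_k(T_1)+\nu_l(T_2).
\end{equation}

Let $P_q$ be the orthogonal projection onto $\cH_q:=\operatorname{Ker}(H_0-\Lambda_q)$. Note that $\|\Pi u\|=\Lambda_q^{1/2}\|u\|$ for $u\in\cH_q$. Given a bounded measurable Hermitian matrix function $M$, define the operators $S(M)$ in $L^2(\R^2)$ and $T(M)$ in $\cH_q$ by
$$
S(M):=(\Pi H_0^{-1})^*M\,\Pi H_0^{-1},\qquad
\langle T(M)u,w\rangle:=\langle M\Pi u,\Pi w\rangle,\quad u,w\in\cH_q.
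$$
Both are bounded, and are linear and monotone in $M$. On $\cH_q$ we have $T(M)=\Lambda_q^2P_qS(M)P_q$. If $M$ tends to zero at infinity, both are compact (see the Appendix).

Put $G:=I\pm m$, and
$$
(m^\flat,m^\sharp):=
\begin{cases}
(mG^{-1},\,m)&\text{for }H_+,\\
(m,\,mG^{-1})&\text{for }H_-.
\end{cases}
$$
Since $G$ and $G^{-1}$ are bounded and commute with $m$, we have
\begin{equation}\label{comp}
c\,m\le m^\flat\le m^\sharp\le C\,m.
\end{equation}

\begin{lemma}\label{l:res}
The operator $K:=\pm(H_0^{-1}-H_\pm^{-1})$ satisfies $S(m^\flat)\le K\le S(m^\sharp)$. In particular, it is non-negative and compact.
\end{lemma}

\begin{proof}
Let $\psi\in L^2(\R^2)$ and $u:=H_0^{-1}\psi$, so that $\langle\psi,w\rangle=\langle\Pi u,\Pi w\rangle$ for $w\in\cD$. Completing the square, we get
$$
\langle H_\pm^{-1}\psi,\psi\rangle=\max_{w\in\cD}\big(2\operatorname{Re}\langle\Pi u,\Pi w\rangle-\langle G\,\Pi w,\Pi w\rangle\big).
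$$
The choice $w=u$ gives the lower bound $\langle(2I-G)\Pi u,\Pi u\rangle$. Replacing $\Pi w$ by an arbitrary element of $L^2(\R^2;\C^2)$ gives the upper bound $\langle G^{-1}\Pi u,\Pi u\rangle$. Subtracting $\langle H_0^{-1}\psi,\psi\rangle=\|\Pi u\|^2$, we obtain
$$
S(I-G)\le H_\pm^{-1}-H_0^{-1}\le S(G^{-1}-I).
$$
It remains to note that $I-G=\mp m$ and $G^{-1}-I=\mp mG^{-1}$.
\end{proof}

\begin{lemma}\label{l:abs}
Let $A$ be a bounded self-adjoint operator in a separable Hilbert space, and let $\alpha$ be an isolated eigenvalue of $A$ with eigenprojection $P$. Suppose that $A$ has no spectrum in $(\alpha,\alpha+d)$, where $0<d\le\infty$. Let $K\ge0$ be compact, with $PKP$ of infinite rank. Then the eigenvalues of $A+K$ in $(\alpha,\alpha+d)$, with multiplicities, form a sequence $\alpha+s_k$, $k\in\Z_+$, with $s_k\downarrow0$. For each $\varepsilon\in(0,1)$ there is an $r\in\Z_+$ such that for large $k$,
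$$
(1+\varepsilon)^{-1}\nu_{k+r}(PKP)\le s_k\le(1-\varepsilon)^{-1}\nu_{k-r}(PKP).
$$
\end{lemma}

\begin{proof}
For $0<s<d$ set
$$
X(s):=K^{1/2}(\alpha+s-A)^{-1}K^{1/2},\qquad \xi_k(s):=\nu_k(X(s)).
$$
The operator $K^{1/2}$ maps $\operatorname{Ker}(A+K-\alpha-s)$ bijectively onto $\operatorname{Ker}(X(s)-I)$, with inverse $(\alpha+s-A)^{-1}K^{1/2}$. So the multiplicity of $\alpha+s$ is the number of $k$ with $\xi_k(s)=1$. Each $\xi_k$ is continuous, and is non-increasing because $X'(s)\le0$. It cannot equal $1$ on an interval, since $A+K$ has at most countably many eigenvalues. Hence the equation $\xi_k(s)=1$ has at most one root, which we call $\sigma_k$.

Fix $s_*\in(0,d)$. On the range of $I-P$, the resolvent $(\alpha+s-A)^{-1}$ is bounded uniformly in $s\in(0,s_*]$. For these $s$ we therefore have
$$
-CK\le X(s)-s^{-1}K^{1/2}PK^{1/2}\le CK.
$$
The operators $K^{1/2}PK^{1/2}$ and $PKP$ have the same non-zero eigenvalues. Choosing $r$ with $C\nu_r(K)\le\varepsilon$ and using \eqref{weyl}, we get
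\begin{equation}\label{xi}
s^{-1}\nu_{k+r}(PKP)-\varepsilon\le\xi_k(s)\le s^{-1}\nu_{k-r}(PKP)+\varepsilon,
\end{equation}
where the upper bound requires $k\ge r$. Thus every $\xi_k(s)$ tends to infinity as $s\downarrow0$, while $\xi_k(s_*)<1$ for large $k$. As $\xi_{k+1}\le\xi_k$, the root $\sigma_k$ exists exactly for $k\ge k_1$ with some $k_1$, is non-increasing in $k$, and is less than $s_*$ for large $k$. So $s_k=\sigma_{k+k_1}$. Put $s=\sigma_k$ in \eqref{xi}, and then replace $r$ by $r+k_1$.
\end{proof}

\begin{proposition}\label{p:red}
Suppose that $T(m)$ has infinite rank. Then the $\lambda_{k,q}^\pm$ form an infinite monotone sequence converging to $\Lambda_q$. For each $\varepsilon\in(0,1)$ there is an $r\in\Z_+$ such that for large $k$,
$$
(1-\varepsilon)\,\nu_{k+r}(T(m^\flat))\le\pm(\lambda^\pm_{k,q}-\Lambda_q)\le(1+\varepsilon)\,\nu_{k-r}(T(m^\sharp)).
$$
\end{proposition}

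\begin{proof}
Take $A=\mp H_0^{-1}$, $\alpha=\mp\Lambda_q^{-1}$, $P=P_q$, and the operator $K$ of Lemma \ref{l:res}, so that $A+K=\mp H_\pm^{-1}$. By that lemma,
$$
T(m^\flat)\le\Lambda_q^2\,P_qKP_q\le T(m^\sharp)\quad\text{on }\cH_q,
$$
and by \eqref{comp} the operator $P_qKP_q$ has infinite rank. Apply Lemma \ref{l:abs} to the whole spectral gap of $A$ to the right of $\alpha$. Under the map $\lambda\mapsto\mp1/\lambda$, the eigenvalues $\lambda^\pm_{k,q}$ correspond to $\alpha+s_k$. Hence
$$
\pm(\lambda^\pm_{k,q}-\Lambda_q)=\lambda^\pm_{k,q}\Lambda_q\,s_k=\Lambda_q^2\,s_k(1+o(1)),
$$
and the claim follows because $\varepsilon$ is arbitrary.
\end{proof}

\section{Berezin--Toeplitz Operators with Constant and with Radial Symbols}\label{s4}

We recall the angular momentum basis (see e.g.\ \cite[Section 3.1]{RW} or \cite[Section 3]{CRT}). Put $\zeta:=\sqrt{b/2}\,(x_1+ix_2)$, $t:=|\zeta|^2=b|x|^2/2$, and
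$$
a:=\frac{\Pi_1+i\Pi_2}{\sqrt{2b}},\qquad
a^*=\frac{\Pi_1-i\Pi_2}{\sqrt{2b}}=-i\,e^{t/2}\frac{\partial}{\partial\zeta}\,e^{-t/2}.
$$
For each $j\in\Z_+$, the Schwartz functions
$$
\varphi_{j,k}:=\Big(\frac{b}{2\pi\,j!\,k!}\Big)^{1/2}(a^*)^j\big(\zeta^ke^{-t/2}\big),\qquad k\in\Z_+,
$$
form an orthonormal basis of $\cH_j$, and
\begin{equation}\label{ladder}
a^*\varphi_{j,k}=\sqrt{j+1}\,\varphi_{j+1,k},\qquad a\varphi_{j,k}=\sqrt j\,\varphi_{j-1,k},
\end{equation}
with $\varphi_{-1,k}:=0$. The Leibniz rule gives
\begin{equation}\label{basis}
\begin{gathered}
\varphi_{j,k}=i^j\Big(\frac{b}{2\pi\,j!\,k!}\Big)^{1/2}\zeta^{k-j}p_{j,k}(t)\,e^{-t/2},\\
p_{j,k}(t):=\sum_{l=0}^j(-1)^l\binom jl k(k-1)\cdots(k-l+1)\,t^{j-l}.
\end{gathered}
\end{equation}
Thus $p_{j,k}$ is a real monic polynomial of degree $j$, and $|p_{j,k}(t)|\le(k+t)^j$ for $t\ge0$.

The magnetic translations
$$
(\cU_yu)(x):=e^{ib(y_1x_2-y_2x_1)/2}\,u(x-y),\qquad y\in\R^2,
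$$
are unitary and commute with $\Pi_1$ and $\Pi_2$. Hence $e_y:=\cU_y\varphi_{q,q}$ is a unit vector in $\cH_q$, and $|\Pi e_y(x)|=\kappa(x-y)$, where $\kappa:=|\Pi\varphi_{q,q}|$ decays faster than any power. Moreover,
\begin{equation}\label{repr}
|u(y)|^2=\frac{b}{2\pi}\,|\langle u,e_y\rangle|^2,\qquad u\in\cH_q,\quad y\in\R^2.
\end{equation}
Indeed, point evaluations are continuous on $\cH_q$ by elliptic regularity. By \eqref{basis}, $\varphi_{q,k}$ depends on the polar angle through the factor $e^{i(k-q)\theta}$, so it vanishes at the origin unless $k=q$; and $|\varphi_{q,q}(0)|^2=b/2\pi$. This proves \eqref{repr} for $y=0$. For general $y$, apply this case to $\cU_y^{-1}u$.

\begin{lemma}\label{l:const}
If the Hermitian matrix $M$ is constant, then $T(M)$ is the multiplication by the number $\cT_q[M]$.
\end{lemma}

\begin{proof}
We have $\Pi_1=\sqrt{b/2}\,(a^*+a)$ and $\Pi_2=i\sqrt{b/2}\,(a^*-a)$. By \eqref{ladder}, the compressions of $\Pi_1^2$, $\Pi_2^2$, $\Pi_1\Pi_2$, $\Pi_2\Pi_1$ to $\cH_q$ are the scalars $\Lambda_q/2$, $\Lambda_q/2$, $ib/2$, $-ib/2$. Multiply them by $M_{11}$, $M_{22}$, $M_{12}$, $M_{21}$ and add.
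\end{proof}

For a bounded measurable function $v\ge0$ on $[0,\infty)$, write $T_v$ for the operator $T(M)$ with $M(x)=v(b|x|^2/2)\,I$.

\begin{lemma}\label{l:rad}
The operator $T_v$ is diagonal in the basis $\{\varphi_{q,k}\}_{k\in\Z_+}$. For $k>q$ and every bounded interval $J\subset(0,\infty)$ of length $|J|$, its diagonal entries $d_k(v)$ satisfy
\begin{align}
k!\,d_k(v)&\ge c\,|J|^{2q+3}\inf_{t\in J}\,v(t)\,t^{k-q-1}e^{-t},\label{low}\\
k!\,d_k(v)&\le C\,k^{2q+2}\int_0^\infty(1+t)^{2q+2}\,v(t)\,t^{k-q-1}e^{-t}\,dt,\label{up}
\end{align}
where $c$ and $C$ depend only on $b$ and $q$.
\end{lemma}

\begin{proof}
Pointwise, $\sum_{j=1,2}\Pi_ju\,\overline{\Pi_jw}=b\,(a^*u\,\overline{a^*w}+au\,\overline{aw})$. Take $u=\varphi_{q,k}$, $w=\varphi_{q,l}$, and use \eqref{ladder} and \eqref{basis}. The angular integral vanishes for $k\ne l$, and for $k=l$ we find
$$
k!\,d_k(v)=\frac{b}{q!}\int_0^\infty v(t)\,t^{k-q-1}e^{-t}\big(p_{q+1,k}(t)^2+q^2t^2p_{q-1,k}(t)^2\big)\,dt,
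$$
the second summand being absent if $q=0$. The expression in brackets is at most $(1+q^2)(k+t)^{2q+2}$, which gives \eqref{up}.

Every real monic polynomial $p$ of degree $n$ satisfies $\int_Jp^2\,dt\ge c_n|J|^{2n+1}$, where $c_n>0$ is the squared distance in $L^2(0,1)$ from $t^n$ to the polynomials of lower degree. To see this, map $J$ affinely onto $(0,1)$. Taking $p=p_{q+1,k}$ gives \eqref{low}.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}\label{s5}

Both theorems follow by comparing $m$ with radial scalar functions.

\begin{corollary}\label{c:rad}
Let $v_<,v_>\ge0$ be bounded measurable functions on $[0,\infty)$ which tend to zero at infinity and satisfy
\begin{equation}\label{sand}
c\,v_<(b|x|^2/2)\,I\le m(x)\le C\,v_>(b|x|^2/2)\,I,\qquad x\in\R^2.
\end{equation}
Suppose that $\ln d_k(v_<)\ge L_<(k)$ and $\ln d_k(v_>)\le L_>(k)$ for large $k$, where the real sequences $L_\gtrless$ are eventually non-increasing. Then there is an $r\in\Z_+$ such that for large $k$,
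$$
L_<(k+r)-C\le\ln\big(\pm(\lambda^\pm_{k,q}-\Lambda_q)\big)\le L_>(k-r)+C.
$$
\end{corollary}

\begin{proof}
Let the bounds and the monotonicity hold for $k\ge k_0$. For such $k$, only the entries $d_j(v_>)$ with $j<k$ can exceed $e^{L_>(k)}$. Also, the $k+1$ entries $d_j(v_<)$ with $k_0\le j\le k_0+k$ are at least $e^{L_<(k+k_0)}$. Hence
$$
\nu_k(T_{v_>})\le e^{L_>(k)},\qquad \nu_k(T_{v_<})\ge e^{L_<(k+k_0)}.
$$
By \eqref{comp} and \eqref{sand}, $c\,T_{v_<}\le T(m^\flat)\le T(m^\sharp)\le C\,T_{v_>}$. In particular $T(m)$ has infinite rank, and Proposition \ref{p:red} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Conjugation of $H_\pm$ by $\cU_y$ translates $m$, so we may assume that $m_<(0)>0$. Then \eqref{sand} holds with $v_<=\one_{[0,2\delta]}$ and $v_>=\one_{[0,R]}$ for some $\delta,R>0$. By \eqref{low} with $J=[\delta,2\delta]$, and by \eqref{up},
$$
k!\,d_k(v_<)\ge c\,\delta^k,\qquad k!\,d_k(v_>)\le C\,k^{2q+2}R^k.
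$$
Since $\ln k!=k\ln k+O(k)$, Corollary \ref{c:rad} applies with $L_<(k)=-k\ln k-Ck$ and $L_>(k)=-k\ln k+Ck$. A fixed shift of $k$ changes these by $O(\ln k)$ only.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For real $k>0$ set
$$
h_k(t):=k\ln t-t-\mu t^\beta,\qquad h(k):=\max_{t>0}h_k(t).
$$
The substitutions $t=ks$ for $\beta\le1$, and $t=k^{1/\beta}s$ for $\beta>1$, give
$$
h(k)=
\begin{cases}
k\ln k-k\,f(k^{\beta-1}),&\beta<1,\\
k\ln k-k-k\ln(1+\mu),&\beta=1,\\
\beta^{-1}k\ln k-k\,g(k^{1/\beta-1}),&\beta>1.
\end{cases}
$$
Hence $h(k)=k\ln k-k+\phi(k)+O(1)$ by Taylor's formula. Differentiating \eqref{phi}, we see that in all three cases
\begin{equation}\label{dphi}
\phi'(k)=O(\ln k),\qquad k\,\phi'(k)\to-\infty,\qquad k\to\infty.
\end{equation}
By the first of these relations and Stirling's formula, for each fixed integer $l$ we have
\begin{equation}\label{hphi}
h(k+l)-\ln k!=\phi(k)+O(\ln k).
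\end{equation}

By \eqref{exp}, there are $N\in\Z_+$ and $t_*\ge1$ such that \eqref{sand} holds with
$$
v_<(t)=t^{-N}e^{-\mu t^\beta}\one_{[t_*,\infty)}(t),\qquad v_>(t)=(1+t)^Ne^{-\mu t^\beta}.
$$
The maximum point $t_k$ of $h_k$ solves $t+\beta\mu t^\beta=k$, so $t_k\le k$ and $t_k\to\infty$. For large $k$, the interval $J:=[t_k-1/k,\,t_k]$ therefore lies in $[t_*,k]$. On $J$ we have $h_k'(t)\le k/t\le k$, and hence $h_k\ge h(k)-1$. Now \eqref{low} gives
$$
k!\,d_k(v_<)\ge c\,k^{-N-3q-4}e^{h(k)}.
$$
In \eqref{up} we use the bound $(1+t)^{N+2q+2}\le C(1+t)^{-2}(1+t^{N+2q+4})$ and the identity $t^le^{h_k(t)}=e^{h_{k+l}(t)}$. This gives
$$
k!\,d_k(v_>)\le C\,k^{2q+2}\big(e^{h(k-q-1)}+e^{h(k+N+q+3)}\big).
$$
By \eqref{hphi}, the bounds required in Corollary \ref{c:rad} hold with $L_<(k)=\phi(k)-C\ln k$ and $L_>(k)=\phi(k)+C\ln k$. By \eqref{dphi}, these functions are eventually decreasing, and a fixed shift of $k$ changes them by $O(\ln k)$.
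\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s6}

For $x\ne0$ set $\Theta(x):=|x|^{-\rho}\tau_q(x/|x|)$. By \eqref{pow1} and \eqref{pow2}, $\tau_q$ is bounded and measurable. In polar coordinates we see that the set $\{\Theta=1\}$ has measure zero, and that $\{\Theta>1\}$ is bounded and has area $2\pi\cC_q/b$.

\begin{proposition}\label{p:pow}
Let $M$ be a non-negative Hermitian matrix function of class $C^1$ which satisfies \eqref{pow1} and \eqref{pow2} in place of $m$. Then the number $n(\lambda)$ of eigenvalues of $T:=T(M)$ greater than $\lambda$ satisfies $\lim_{\lambda\downarrow0}\lambda^{2/\rho}n(\lambda)=\cC_q$.
\end{proposition}

\begin{proof}
We first prove two estimates:
\begin{gather}
\big\|(T-\cT_q[M(y)])\,e_y\big\|\le C\jb{y}^{-\rho-1},\qquad y\in\R^2,\label{quasi}\\
\|\jb{\cdot}^\rho\,Tu\|\le C_0\|u\|,\qquad u\in\cH_q.\label{weight}
\end{gather}
Both use the elementary inequality $\jb{x}^{-1}\le\sqrt2\,\jb{y}^{-1}\jb{x-y}$. Applied along the segment from $y$ to $x$, together with \eqref{pow1}, it gives
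$$
|M(x)-M(y)|\le C\jb{y}^{-\rho-1}\jb{x-y}^{\rho+2}.
$$
By Lemma \ref{l:const}, the left-hand side of \eqref{quasi} equals
$$
\|T(M-M(y))\,e_y\|\le\Lambda_q^{1/2}\|(M-M(y))\,\Pi e_y\|\le C\jb{y}^{-\rho-1}\|\jb{\cdot}^{\rho+2}\kappa\|,
$$
which proves \eqref{quasi}. Next, by \eqref{repr} and \eqref{pow1},
\begin{align*}
|(Tu)(y)|&=(b/2\pi)^{1/2}\,|\langle M\Pi u,\Pi e_y\rangle|\\
&\le C\jb{y}^{-\rho}\int_{\R^2}|\Pi u(x)|\,\jb{x-y}^\rho\kappa(x-y)\,dx.
\end{align*}
Since $\jb{\cdot}^\rho\kappa\in L^1(\R^2)$ and $\|\Pi u\|=\Lambda_q^{1/2}\|u\|$, Young's inequality gives \eqref{weight}.

Let $u_k$ be orthonormal eigenfunctions of $T$ with eigenvalues $\nu_k:=\nu_k(T)>0$, and let $E_\lambda$ be the spectral projection of $T$ for $(\lambda,\infty)$. By \eqref{repr},
$$
\sum_{\nu_k>\lambda}|u_k(y)|^2=\frac{b}{2\pi}\,\|E_\lambda e_y\|^2.
$$
If $\nu_k>\lambda$, then $\|\jb{\cdot}^\rho u_k\|\le C_0/\lambda$ by \eqref{weight}. So the integral of $|u_k|^2$ over the disk $|y|<R\lambda^{-1/\rho}$ lies between $1-C_0^2R^{-2\rho}$ and $1$. Summing over these $k$ and substituting $y=\lambda^{-1/\rho}x$, we get
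\begin{equation}\label{trace}
(1-C_0^2R^{-2\rho})\,\lambda^{2/\rho}n(\lambda)\le\frac{b}{2\pi}\int_{|x|<R}\|E_\lambda e_{\lambda^{-1/\rho}x}\|^2\,dx\le\lambda^{2/\rho}n(\lambda).
\end{equation}

Fix $x\ne0$, put $y=\lambda^{-1/\rho}x$, and let $\lambda\downarrow0$. By \eqref{pow2} we have $\lambda^{-1}\cT_q[M(y)]\to\Theta(x)$, so \eqref{quasi} gives
$$
\|(\lambda^{-1}T-\Theta(x))\,e_y\|\to0.
$$
By the spectral theorem, this norm is at least $(1-\Theta(x))\|E_\lambda e_y\|$ if $\Theta(x)<1$, and at least $(\Theta(x)-1)\|(I-E_\lambda)e_y\|$ if $\Theta(x)>1$. Thus the integrand in \eqref{trace}, which is bounded by $1$, converges almost everywhere to the characteristic function of $\{\Theta>1\}$. For large $R$, the middle term of \eqref{trace} therefore tends to $\cC_q$, and
$$
\cC_q\le\liminf_{\lambda\downarrow0}\lambda^{2/\rho}n(\lambda)\le\limsup_{\lambda\downarrow0}\lambda^{2/\rho}n(\lambda)\le\frac{\cC_q}{1-C_0^2R^{-2\rho}}.
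$$
Letting $R\to\infty$ completes the proof.
\end{proof}

We can now prove Theorem \ref{th3}. Since
$$
mG^{-1}-m=\mp m^2G^{-1}=O(\jb{x}^{-2\rho}),\qquad
\partial_j(mG^{-1})=G^{-1}(\partial_jm)\,G^{-1},
$$
both $m^\flat$ and $m^\sharp$ satisfy \eqref{pow1} and \eqref{pow2}, with the same $\tau_q$. Inverting the asymptotics in Proposition \ref{p:pow}, we obtain
$$
\nu_k(T(M))=\cC_q^{\rho/2}k^{-\rho/2}(1+o(1)),\qquad M=m^\flat,\ m^\sharp.
$$
In particular, $T(m)$ has infinite rank. These asymptotics are unaffected by a fixed shift of $k$, so Proposition \ref{p:red} with $\varepsilon\downarrow0$ yields \eqref{eig}. Inverting once more gives $\lambda^{2/\rho}\cN_q^\pm(\lambda)\to\cC_q$.

Finally, $\lambda^{2/\rho}\Phi_q(\lambda)$ is the area of the set
$$
\{x\in\R^2\,|\,\lambda^{-1}\cT_q[m(\lambda^{-1/\rho}x)]>1\}.
$$
By \eqref{pow1} these sets lie in a fixed disk. By \eqref{pow2} their characteristic functions converge almost everywhere to that of $\{\Theta>1\}$. So their areas tend to $2\pi\cC_q/b$, which completes the proof of \eqref{count}. \qed

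\appendix
\section{Compactness of the Operators $S(M)$ and $T(M)$}

The operator $\Pi H_0^{-1}:L^2(\R^2)\to L^2(\R^2;\C^2)$ is bounded. By interior elliptic regularity for $H_0$, it is also bounded as a map into the Sobolev space ${\rm H}^1(B;\C^2)$, for every disk $B$. By Rellich's theorem, $\one_B\,\Pi H_0^{-1}$ is compact. If $M$ is bounded and tends to zero at infinity, then $M\,\Pi H_0^{-1}$ is the norm limit of $M\one_B\,\Pi H_0^{-1}$ as $B$ exhausts the plane. Hence it is compact, and so are $S(M)$ and $T(M)=\Lambda_q^2P_qS(M)P_q$.

\begin{thebibliography}{99}

\bibitem{B} F.~A.~Berezin, {\em Covariant and contravariant symbols of operators}, Math. USSR-Izv. {\bf 6} (1972), 1117--1151.

\bibitem{CRT} E.~C\'ardenas, G.~Raikov, I.~Tejeda, {\em Spectral properties of Landau Hamiltonians with non-local potentials}, arXiv:1901.04370.

\bibitem{DR} M.~Dauge, D.~Robert, {\em Weyl's formula for a class of pseudodifferential operators with negative order on $L^2(\R^n)$}, Lecture Notes in Math. {\bf 1256}, Springer, 1987, 91--122.

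\bibitem{FP} N.~Filonov, A.~Pushnitski, {\em Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains}, Comm. Math. Phys. {\bf 264} (2006), 759--772.

\bibitem{I} V.~Ivrii, {\em Microlocal Analysis and Precise Spectral Asymptotics}, Springer, 1998.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, O.~A.~Oleinik, {\em Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{LR} T.~Lungenstrass, G.~Raikov, {\em Local spectral asymptotics for metric perturbations of the Landau Hamiltonian}, Anal. PDE {\bf 8} (2015), 1237--1262; arXiv:1412.6897.

\bibitem{MR} M.~Melgaard, G.~Rozenblum, {\em Eigenvalue asymptotics for weakly perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full rank}, Comm. Partial Differential Equations {\bf 28} (2003), 697--736.

\bibitem{PR} A.~Pushnitski, G.~Rozenblum, {\em Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact domain}, Doc. Math. {\bf 12} (2007), 569--586; arXiv:0707.4297.

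\bibitem{R} G.~D.~Raikov, {\em Eigenvalue asymptotics for the Schr\"odinger operator with homogeneous magnetic potential and decreasing electric potential. I. Behaviour near the essential spectrum tips}, Comm. Partial Differential Equations {\bf 15} (1990), 407--434.

\bibitem{RW} G.~D.~Raikov, S.~Warzel, {\em Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. {\bf 14} (2002), 1051--1072; arXiv:math-ph/0201006.

\bibitem{S} B.~Simon, {\em The classical limit of quantum partition functions}, Comm. Math. Phys. {\bf 71} (1980), 247--276.

\end{thebibliography}

\end{document}
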